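\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
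\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A short proof of the long time stability\\
of infinite dimensional Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Corsi and Procesi proved that the KAM tori of a lattice of infinitely many
weakly coupled rotators are stable for subexponentially long times. We give a
short proof, in which the Birkhoff normal form is replaced by one quadratic
equation solved by contraction. The stability time we obtain is also longer.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Once an invariant torus of a Hamiltonian system has been found, one would like
to know for how long it keeps nearby orbits close to itself. With finitely many
degrees of freedom, the time is at least exponentially long in a power of the
inverse distance, provided the torus is analytic, Lagrangian and Diophantine;
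see \cite{PW,MG}. These estimates deteriorate as the dimension grows, and give no
information on an infinite lattice. There, both existence and stability results
rely on some spatial structure of the interaction, as in \cite{FSW,BFG,Po90} and,
more recently, in \cite{DFP}.

For rotators on $\Z$ coupled by a small potential which depends only on the
angles, Corsi, Gentile and Procesi \cite{CGP} constructed a positive measure
family of full dimensional invariant tori. The potential is analytic in a strong
sense, and the frequencies satisfy the Diophantine condition of Bourgain
\cite{B}.

The stability of these tori was established by Corsi and Procesi \cite{CP}. If
$\e$ is the size of the coupling, they show that an orbit starting within
$\de/16$ of a torus stays within $\de$ of it for a time
$\exp\big(c\log^{4/3}(1/\e\de)\big)$. Their proof, the only one we know of,
develops a calculus of analytic differential forms and of regular Hamiltonians in
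infinitely many variables, introduces symplectic coordinates adapted to the
torus, performs $N$ steps of Birkhoff normal form on shrinking domains, and
finally optimizes in $N$.

Our purpose is to prove the same theorem with none of these tools; see Theorem
\ref{main} and Corollary \ref{maincor}. The argument has two parts.

The first is that the torus is Lagrangian. This is Herman's lemma \cite{H},
extended to the present setting in \cite{CP}. We prove it by differentiating the
invariance equation.

The second is to fill a $\de$-neighbourhood of the torus with Lagrangian tori on
which the energy is almost constant. This amounts to solving the
Hamilton--Jacobi equation up to a small error. We leave unsolved the harmonics
whose divisor is too small compared with $\de$. On the other harmonics, solving
the homological equation \emph{and then taking the gradient} is a bounded
operation on one fixed Banach space, with norm a small multiple of $1/\de$. Since
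the unknown has size $\de$ and the nonlinearity is quadratic, the contraction
principle applies, with no loss of analyticity. The harmonics left over have high
order, hence tiny coefficients, and a three-line computation shows that they alone
make an orbit drift from one torus to another.

The ingredients are classical. Approximate solutions of the Hamilton--Jacobi
equation go back to Poincar\'e, and the ultraviolet cutoff to Arnold \cite{A}; see
\cite{Po93} for its use with weighted Fourier norms in stability estimates, and
\cite{BL} for a cutoff according to the size of the divisors. The linear part of
our equation is the matrix which defines the adapted coordinates of \cite{BB,CP}.
The function spaces, and the small divisor bound reproved in Appendix \ref{small},
come from \cite{MP,CMP}. What we add is the observation that the whole averaging
procedure can be replaced by the single equation \eqref{HJ}. As a by-product, the
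exponent $4/3$ improves to $3/2$, up to a logarithmic correction.

Among related results, the long time stability of the tori of \cite{B} for the NLS
equation is proved in \cite{CLSY} by normal form methods. Exactly invariant
foliations by infinite dimensional Lagrangian tori are constructed in \cite{BMP},
also by a fixed point argument, for systems with a complete family of commuting
integrals.

\section{Setting and main result}
\label{setup}

The setting is that of \cite{CP}. Fix $q>1$, write $\jap j:=\max\{1,|j|\}$, and
let $\ell^\infty$ and $\ell^\infty_q$ be the spaces of real sequences on $\Z$ for
which
\[
\|x\|_\infty:=\sup_j|x_j|,\qquad \|y\|_q:=\sup_j\jap j^q|y_j|
\]
are respectively finite. The pairing $x\cdot y:=\sum_jx_jy_j$ satisfies
\begin{equation}\label{pair}
|x\cdot y|\le c_q\|x\|_\infty\|y\|_q,\qquad c_q:=\sum_{j\in\Z}\jap j^{-q}.
\end{equation}
We give $E:=\ell^\infty\times\ell^\infty_q$ the norm
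$\max\{\|x\|_\infty,\|y\|_q\}$. The phase space $\sP:=\T^\Z\times\ell^\infty_q$ is
the quotient of $E$ by the translations $x\mapsto x+2\pi k$, with $k$ a bounded
integer sequence, and it carries the quotient distance.

Let $\Z^\Z_f$ be the set of finitely supported integer sequences, and put
$|\nu|_\star:=\sum_j\sqrt{\jap j}\,|\nu_j|$. Since the $\nu_j$ are integers and
$2q\ge1$, we have $\jap j^q|\nu_j|\le(\sqrt{\jap j}\,|\nu_j|)^{2q}$, so that
\begin{equation}\label{nuq}
\|\nu\|_q\le|\nu|_\star^{2q}.
\end{equation}

\begin{defi}
For $\sigma>0$ and $\mathtt V\in\{\R,\ell^\infty,\ell^\infty_q\}$, we denote by
$\cA_\sigma(\mathtt V)$ the real Banach space of the functions
$g:\ell^\infty\to\mathtt V$ of the form
\[
g(\f)=\sum_{\nu\in\Z^\Z_f}g_\nu e^{\ii\nu\cdot\f},\qquad g_{-\nu}=\overline{g_\nu},
\qquad |g|_\sigma:=\sum_{\nu\in\Z^\Z_f}\|g_\nu\|_{\mathtt V}\,e^{\sigma|\nu|_\star}<\infty .
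\]
\end{defi}

The coefficients are determined by $g$, by integration against the product measure
on $\T^\Z$. Elements of $\mathtt V$ are identified with constant functions. For
$b\in\ell^\infty$ we write $\del_b$ for the derivative in $\f$ along $b$, and for
scalar $g$ we put $\nabla g:=\sum_\nu\ii\nu g_\nu e^{\ii\nu\cdot\f}$, so that
$\del_bg=b\cdot\nabla g$.

A vector $\om\in\ell^\infty$ is \emph{$\gamma$-Diophantine} if
\begin{equation}\label{dioph}
|\om\cdot\nu|\ge\gamma\prod_{j\in\Z}\big(1+\jap j^2\nu_j^2\big)^{-(q+1)}
\qquad\text{for all }\nu\in\Z^\Z_f\setminus\{0\}.
\end{equation}

We study the Hamiltonian
\begin{equation}\label{ham}
H(\theta,I)=\om_0\cdot I+\tfrac12\,I\cdot QI+\e f(\theta),
\end{equation}
whose equations of motion are $\dot\theta=\om_0+QI$, $\dot I=-\e\nabla f(\theta)$.
Our assumptions are:
\begin{itemize}
\item $\om_0\in\ell^\infty$;
\item $Q$ is a symmetric invertible matrix, and the matrices of the absolute values
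of the entries of $Q$ and $Q^{-1}$ are bounded on $\ell^\infty$ and on
$\ell^\infty_q$;
\item $f\in\cA_{4s}(\R)$ for some $s>0$;
\item $|\e|$ is small enough.
\end{itemize}
The tori in question are those of the next statement. The paper \cite{CGP} deals
with $\om_0=0$, $Q=\Id$; we quote the form given in \cite[Section 2]{CP}.

\begin{theorem}[Existence of the tori]\label{kam}
For $\gamma>0$ small, let $\cC$ be the set of the $I_0$ with $\|I_0\|_q<1/2$ for which
$\om:=\om_0+QI_0$ is $\gamma$-Diophantine. There are $\e_0,C_0>0$ such that, for
$|\e|<\e_0$ and $I_0\in\cC$, there exist $\al\in\cA_{2s}(\ell^\infty)$ and
$A\in\cA_{2s}(\ell^\infty_q)$ with
\begin{equation}\label{size}
|\al|_{2s}+|A|_{2s}\le C_0|\e|,
\end{equation}
such that, setting
\[
U(\f):=\f+\al(\f),\qquad u(\f):=\big(U(\f),\,I_0+A(\f)\big),
\]
the curve $t\mapsto u(\f+\om t)$ solves the equations of motion for every $\f$.
\end{theorem}

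This theorem only supplies the object to be studied: what follows holds for any map
$u$ with the properties just listed. Let $\sT$ be the image of $u$ and let
$\sU_\de:=\{z:\dist(z,\sT)<\de\}$. We shall prove the following.

\begin{theorem}\label{main}
There are $\e_*,\de_*,c>0$ with the following property. Let $0<|\e|<\e_*$,
$I_0\in\cC$ and $0<\de<\de_*$. Then every solution starting in $\sU_{\de/2}$ is
defined for all times, and it belongs to $\sU_\de$ for
\begin{equation}\label{time}
|t|\le\frac{c}{|\e|\de}\exp\bigg(c\Big(\frac{L}{\log L}\Big)^{3/2}\bigg),
\qquad L:=\log\frac1\de .
\end{equation}
\end{theorem}

The main theorem of \cite{CP} is a consequence.

\begin{coro}\label{maincor}
Given any $C_1,C_2,a>0$, there is $\de_1>0$ such that, if $0<|\e|<\e_*$, $I_0\in\cC$
and $0<\de<\de_0:=\min\{\de_1,|\e|^a\}$, then every solution starting in
$\sU_{\de/16}$ is defined and belongs to $\sU_\de$ for
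\[
|t|<C_1(|\e|\de)^{-C_2\left(\log\frac1{|\e|\de}\right)^{1/3}}.
\]
\end{coro}

The threshold $\de_0$ depends on $\e$ in \cite{CP} as well, where the normal form is
constructed for $\de_0\le C\sqrt\e$.

To state the two intermediate results, let $\|Q\|$ be the operator norm on
$\ell^\infty_q$ of the matrix $(|Q_{ij}|)$, and set
\begin{equation}\label{const}
m:=c_q\|Q\|,\qquad
\Lambda:=c_q\sup_{\nu\in\Z^\Z_f}\|\nu\|_q\,e^{-s|\nu|_\star},\qquad
\kappa:=\Lambda C_0|\e| .
\end{equation}
Note that $\Lambda$ is finite by \eqref{nuq}. From now on we assume
\begin{equation}\label{smallness}
0<\kappa\le\frac1{16},\qquad 0<\de\le\frac1{4\Lambda}.
\end{equation}
We also lift $\sT$, $\sU_\de$ and the solutions to $E$, keeping the same names. Since
$u(\f+2\pi k)=u(\f)+(2\pi k,0)$, this does not change distances from $\sT$.

\begin{theorem}\label{lagr}
For all $a,b\in\ell^\infty$ one has
\begin{equation}\label{iso}
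\del_aU\cdot\del_bA=\del_bU\cdot\del_aA .
\end{equation}
Moreover $H$ is constant on $\sT$, and $\sT$ is Lagrangian.
\end{theorem}

The second result provides an approximate first integral which measures the distance
from $\sT$. We define the set of \emph{resonant harmonics} and its weight as
\begin{equation}\label{res}
\begin{aligned}
\cR_\de&:=\big\{\nu\in\Z^\Z_f\setminus\{0\}:\ |\om\cdot\nu|<32\,m\de\,\|\nu\|_q\big\},\\
\eta(\de)&:=\sup_{\nu\in\cR_\de}\|\nu\|_q\,e^{-s|\nu|_\star},
\end{aligned}
\end{equation}
with $\eta(\de):=0$ if $\cR_\de$ is empty.

\begin{theorem}\label{integral}
There is a $C^1$ map $P:\sU_{5\de/4}\to\ell^\infty_q$ such that
\begin{equation}\label{compare}
\tfrac34\|P(z)\|_q\le\dist(z,\sT)\le\tfrac87\|P(z)\|_q ,
\end{equation}
and such that every solution $z(t)$ satisfies, while it is in $\sU_{5\de/4}$,
\begin{equation}\label{drift}
\Big\|\frac{d}{dt}P(z(t))\Big\|_q\le5\,m\kappa\,\de^2\eta(\de).
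\end{equation}
\end{theorem}

These two theorems use only that $\om\cdot\nu\ne0$ for $\nu\neq0$. The Diophantine
condition enters at the very end, to estimate $\eta(\de)$, and $Q^{-1}$ is never used.
The symplectic normal forms, which are the intermediate results of \cite{CP}, are
bypassed and are not reproved here.

\section{Functional setting and bounds}
\label{bounds}

Two elementary lemmas are all we need. Denote by $d\al^T(\f)$ the transpose of
$d\al(\f)$, namely
\[
d\al^T(\f)\,y:=\sum_\nu\ii\nu\,(\al_\nu\cdot y)\,e^{\ii\nu\cdot\f},
\qquad\text{so that}\qquad
\del_bU\cdot y=b\cdot\big(y+d\al^Ty\big).
\]

\begin{lemma}\label{calc}
The following hold.
\begin{enumerate}
\item The map $(g,\f)\mapsto g(\f)$ is smooth on $\cA_s(\mathtt V)\times\ell^\infty$,
and Fourier series may be differentiated term by term. One has
\[
\|g(\f)\|_{\mathtt V}\le|g|_s,\qquad
\|\del_bg(\f)\|_{\mathtt V}\le\Lambda|g|_s\|b\|_\infty,\qquad
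|\del_bg|_s\le\Lambda|g|_{2s}\|b\|_\infty .
\]
For $g\in\cA_s(\R)$, the map $\nabla g:\ell^\infty\to\ell^\infty_q$ is smooth with
bounded derivatives.
\item For $g\in\cA_s(\ell^\infty)$ and $W,W'\in\cA_s(\ell^\infty_q)$ one has
\[
|g\cdot W|_s\le c_q|g|_s|W|_s,\qquad
|W\cdot QW'|_s\le m|W|_s|W'|_s,\qquad
|d\al^TW|_s\le\kappa|W|_s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{pair}, the $k$-th differential of $e^{\ii\nu\cdot\f}$ has norm at most
$(c_q\|\nu\|_q)^k$. By \eqref{nuq}, $\|\nu\|_q^ke^{-s|\nu|_\star}$ is bounded in $\nu$
for each $k$. Hence all the differentiated series converge uniformly, with bounds
linear in $|g|_s$. Together with the definition of $\Lambda$, this gives item 1.

The first two bounds in item 2 follow by multiplying Fourier series, using
\eqref{pair} and $|\nu+\mu|_\star\le|\nu|_\star+|\mu|_\star$. In the same way,
\[
|d\al^TW|_s\le\sum_\nu c_q\|\nu\|_q\|\al_\nu\|_\infty e^{s|\nu|_\star}\,|W|_s
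\le\Lambda|\al|_{2s}|W|_s\le\kappa|W|_s .\qedhere
\]
\end{proof}

In particular the vector field $(\om_0+QI,-\e\nabla f(\theta))$ is globally Lipschitz
on $E$, so all solutions are defined for all times.

The second lemma is the usual quantitative inverse function theorem.

\begin{lemma}\label{inv}
Let $D$ be an open convex subset of a Banach space, and let $F$ be a $C^1$ map from $D$
to that space with $\|dF-\Id\|\le\lambda<1$. Then $F$ is a $C^1$ diffeomorphism onto an
open set, and
\[
\|F(x)-F(x')\|\ge(1-\lambda)\|x-x'\|,\qquad
\|d(F^{-1})-\Id\|\le\frac{\lambda}{1-\lambda}.
\]
If $D$ contains the open ball of centre $x$ and radius $r$, then $F(D)$ contains the open
ball of centre $F(x)$ and radius $(1-\lambda)r$.
\end{lemma}

\begin{proof}
The map $F-\Id$ is $\lambda$-Lipschitz, which gives the first inequality. If
$\rho:=\|y-F(x)\|/(1-\lambda)<r$, then $x'\mapsto x'+y-F(x')$ is a contraction of the
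closed ball of centre $x$ and radius $\rho$, and its fixed point solves $F(x')=y$. The
rest follows from the inverse function theorem and the Neumann series.
\end{proof}

\section{The isotropic torus}
\label{isotropic}

The fact that $u(\f+\om t)$ is a solution reads
\begin{equation}\label{inveq}
\del_\om U=\om+QA,\qquad \del_\om A=-\e\,(\nabla f)\circ U .
\end{equation}

\begin{proof}[Proof of Theorem \ref{lagr}]
Put $w:=\del_aU\cdot\del_bA-\del_bU\cdot\del_aA$, which is in $\cA_s(\R)$ by Lemma
\ref{calc}. Differentiating \eqref{inveq} gives
\[
\del_\om\big(\del_aU\cdot\del_bA\big)=Q\del_aA\cdot\del_bA-\e\,d^2f(U)[\del_aU,\del_bU].
\]
The right hand side is symmetric in $a,b$. Thus $\del_\om w=0$, and so $w_\nu=0$ for
$\nu\ne0$. Also $w_0=0$, because
\[
w=\del_b(\del_aU\cdot A)-\del_a(\del_bU\cdot A)
\]
is a difference of derivatives of elements of $\cA_s(\R)$. This proves \eqref{iso}. By
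\eqref{inveq} and \eqref{iso},
\[
\del_b(H\circ u)=-\del_bU\cdot\del_\om A+\del_\om U\cdot\del_bA=0,
\]
so $H$ is constant on $\sT$.

Finally, \eqref{iso} says that the symplectic form $x\cdot y'-x'\cdot y$ vanishes on the
tangent spaces of $\sT$. Since $\|d\al\|\le\kappa<1$, the operator $dU$ is onto
$\ell^\infty$. A vector symplectically orthogonal to a tangent space is therefore the sum
of a tangent vector and of a vector $(0,y)$ with $x\cdot y=0$ for all $x\in\ell^\infty$.
Hence $y=0$, and $\sT$ is Lagrangian.
\end{proof}

\section{The Hamilton--Jacobi equation}
\label{hamjac}

We look for tori of the form $\f\mapsto u(\f)+(0,W(\f))$, labelled by a small parameter
$p\in\ell^\infty_q$. For $h\in\cA_s(\R)$ set
\[
\cG h:=\sum_{\nu\notin\cR_\de\cup\{0\}}\frac{h_\nu}{\ii\,\om\cdot\nu}\,e^{\ii\nu\cdot\f}.
\]
Since $\|\nu\|_q\ge1$ for $\nu\ne0$, the definition of $\cR_\de$ gives
$\cG h\in\cA_s(\R)$, $\nabla\cG h\in\cA_s(\ell^\infty_q)$ and
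\begin{equation}\label{G}
|\nabla\cG h|_s\le\frac{|h|_s}{32\,m\de},\qquad\qquad
h-\del_\om\cG h=h_0+\sum_{\nu\in\cR_\de}h_\nu e^{\ii\nu\cdot\f}.
\end{equation}
The equation for $W\in\cA_s(\ell^\infty_q)$ is
\begin{equation}\label{HJ}
\boxed{\ F(W):=W+d\al^TW+\nabla\cG\big(\tfrac12\,W\cdot QW\big)=p\ }
\end{equation}
We first solve it, and then show what it means.

\begin{lemma}\label{solve}
For $\|p\|_q<\frac74\de$, equation \eqref{HJ} has a unique solution $W_p$ with
$|W_p|_s<2\de$. It is a $C^1$ function of $p$, and for all $y\in\ell^\infty_q$
\begin{equation}\label{W}
|W_p|_s\le\tfrac87\|p\|_q,\qquad
|d_pW[y]-y|_s\le\tfrac17\|y\|_q,\qquad
|W_p-p|_s\le2\kappa\de .
\end{equation}
\end{lemma}

\begin{proof}
On the ball $|W|_s<2\de$, Lemma \ref{calc} and \eqref{G} give
\[
\|dF(W)-\Id\|\le\kappa+\frac{2m\de}{32\,m\de}\le\frac18 .
\]
As $F(0)=0$, Lemma \ref{inv} yields $W_p=F^{-1}(p)$ and the first two bounds. Since $\cG$
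annihilates constants, $F(p)=p+d\al^Tp$. Therefore
\[
|W_p-p|_s\le\tfrac87|F(W_p)-F(p)|_s=\tfrac87|d\al^Tp|_s\le2\kappa\de.\qedhere
\]
\end{proof}

On $D:=\ell^\infty\times\{\|p\|_q<\frac74\de\}$ we define
\[
V(\f,p):=I_0+A(\f)+W_p(\f),\qquad \Phi(\f,p):=\big(U(\f),V(\f,p)\big).
\]
The tori $\Phi(\cdot,p)$ are isotropic, and the energy is almost constant on each of them.

\begin{lemma}\label{leaves}
For all $(\f,p)\in D$ and $a,b\in\ell^\infty$,
\begin{gather}
\del_aU\cdot\del_bV=\del_bU\cdot\del_aV,\label{isoV}\\
|\del_b(H\circ\Phi)|=|b\cdot\nabla R_p|,\qquad
\|\nabla R_p(\f)\|_q\le4\,m\kappa\,\de^2\eta(\de),\label{energy}
\end{gather}
where $R_p\in\cA_s(\R)$ is such that $H\circ\Phi-R_p$ does not depend on $\f$.
\end{lemma}

\begin{proof}
Write $W=W_p$, $h=\frac12W\cdot QW$ and $S=\cG h$. Pairing \eqref{HJ} with $b$ gives
\begin{equation}\label{closed}
\del_bU\cdot W=b\cdot p-\del_bS .
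\end{equation}
Hence $\del_bU\cdot\del_aW=-\del_a\del_bS-\del_a\del_bU\cdot W$ is symmetric in $a,b$.
Together with \eqref{iso}, this is \eqref{isoV}.

Now expand $H$ in the actions, and use in turn \eqref{inveq}, \eqref{closed} with
$b=\om$, and \eqref{G}:
\[
\begin{aligned}
H\circ\Phi&=H\circ u+(\om+QA)\cdot W+h
=H\circ u+\del_\om U\cdot W+h\\
&=H\circ u+\om\cdot p+h-\del_\om S
=H\circ u+\om\cdot p+h_0+R_p,
\end{aligned}
\]
where $R_p:=\sum_{\nu\in\cR_\de}h_\nu e^{\ii\nu\cdot\f}$. By Theorem \ref{lagr}, only $R_p$
depends on $\f$. For $\nu\neq0$, the $h_\nu$ are also the Fourier coefficients of
\[
h-\tfrac12\,p\cdot Qp=\tfrac12(W-p)\cdot Q(W+p),
\]
whose norm $|\cdot|_s$ is at most $\frac12m\cdot2\kappa\de\cdot4\de$ by \eqref{W}. Thus
\[
\|\nabla R_p(\f)\|_q\le\sum_{\nu\in\cR_\de}\|\nu\|_q|h_\nu|
\le\eta(\de)\sum_{\nu\ne0}|h_\nu|e^{s|\nu|_\star}\le4\,m\kappa\,\de^2\eta(\de).\qedhere
\]
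\end{proof}

The approximate first integral is the label of the torus through a given point.

\begin{proof}[Proof of Theorem \ref{integral}]
The map $\Phi:D\to E$ is $C^1$ by Lemmas \ref{calc} and \ref{solve}, and
\[
\Phi(\f,p)-(\f,I_0+p)=\big(\al(\f),\,A(\f)+(W_p-p)(\f)\big).
\]
So Lemma \ref{calc}, \eqref{size}, \eqref{W} and \eqref{smallness} give
\[
\|d\Phi-\Id\|\le\kappa+2\Lambda\kappa\de+\tfrac17\le\tfrac1{16}+\tfrac1{32}+\tfrac17<\tfrac14 .
\]
By Lemma \ref{inv}, $\Phi$ is a $C^1$ diffeomorphism whose image contains the ball of radius
$\frac34\cdot\frac74\de>\frac54\de$ about each point $\Phi(\f,0)=u(\f)$. We may then define
$P$ on $\sU_{5\de/4}$ by $P(\Phi(\f,p)):=p$. For $z=\Phi(\f,p)$ and any $\f'$,
\[
\|z-u(\f')\|=\|\Phi(\f,p)-\Phi(\f',0)\|\ge\tfrac34\|p\|_q,\qquad
\|z-u(\f)\|=\|W_p(\f)\|_q\le\tfrac87\|p\|_q ,
\]
which proves \eqref{compare}.

Write a solution in $\sU_{5\de/4}$ as $(\theta(t),I(t))=\Phi(\f(t),p(t))$. The functions
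$\f(t)$ and $p(t)$ are $C^1$, and
\[
\dot\theta=\del_{\dot\f}U,\qquad \dot I=\del_{\dot\f}V+y,\qquad y:=d_pW[\dot p](\f).
\]
For any $b\in\ell^\infty$, Hamilton's equations and \eqref{isoV} give
\[
\begin{aligned}
b\cdot\nabla R_p=\del_b(H\circ\Phi)&=-\del_bU\cdot\dot I+\dot\theta\cdot\del_bV\\
&=-\del_bU\cdot y+\big(\del_{\dot\f}U\cdot\del_bV-\del_bU\cdot\del_{\dot\f}V\big)\\
&=-b\cdot\big(y+d\al^Ty\big).
\end{aligned}
\]
Hence $y+d\al^Ty=-\nabla R_p$. Now $\|y+d\al^Ty\|_q\ge\frac{15}{16}\|y\|_q$ by Lemma
\ref{calc}, and $\|y\|_q\ge\frac67\|\dot p\|_q$ by \eqref{W}. Since
$\frac{15}{16}\cdot\frac67>\frac45$, the bound \eqref{drift} follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\e_*:=\min\{\e_0,1,(16\Lambda C_0)^{-1}\}$ and $\de_*:=\min\{e^{-3},(4\Lambda)^{-1}\}$,
so that \eqref{smallness} holds. We have already seen that solutions are global. Suppose that
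$z(0)\in\sU_{\de/2}$ and that $z(t)$ leaves $\sU_\de$, in the future or in the past. Let $t_*$
be a time of least modulus with $\dist(z(t_*),\sT)=\de$. By \eqref{compare},
\[
\|P(z(0))\|_q<\tfrac23\de,\qquad\|P(z(t_*))\|_q\ge\tfrac78\de .
\]
Between $0$ and $t_*$ the bound \eqref{drift} applies, so
$\frac5{24}\de<5m\kappa\de^2\eta(\de)|t_*|$. In other words, the solution stays in $\sU_\de$
for
\begin{equation}\label{general}
|t|\le\frac{1}{24\,m\Lambda C_0\,|\e|\,\de\,\eta(\de)} .
\end{equation}
Lemma \ref{eta} below turns \eqref{general} into \eqref{time}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
If $\de<|\e|^a$, then $\log\frac1{|\e|\de}\le(1+1/a)L$, so the required time is at most
$C_1\exp\big(C_2(1+1/a)^{4/3}L^{4/3}\big)$. Since $L^{4/3}=o\big((L/\log L)^{3/2}\big)$ and
$|\e|\de<1$, this is smaller than the time in \eqref{time} for $\de$ below some
$\de_1\le\de_*$ independent of $\e$ and $I_0$.
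\end{proof}

\appendix

\section{Small divisors}
\label{small}

\begin{lemma}\label{eta}
Let $\om$ satisfy \eqref{dioph} and let $L=\log(1/\de)\ge3$. Then
\[
\eta(\de)\le C\exp\big(-c\,(L/\log L)^{3/2}\big),
\]
where $C,c>0$ depend only on $q,s,\gamma,m$.
\end{lemma}

\begin{proof}
Let $\nu\in\cR_\de$ and $K:=|\nu|_\star\ge1$. At most $3K^{2/3}$ indices satisfy
$|j|\le K^{2/3}$. Every other index in the support of $\nu$ contributes at least $K^{1/3}$ to
$K$. So the support has at most $4K^{2/3}$ elements. On it $\jap j|\nu_j|\le K^2$, whence
$1+\jap j^2\nu_j^2\le(2K)^4$. By \eqref{dioph}, \eqref{res} and \eqref{nuq},
\[
\gamma\,(2K)^{-16(q+1)K^{2/3}}\le|\om\cdot\nu|<32\,m\de\,K^{2q}.
\]
Taking logarithms, $L\le C'K^{2/3}\log(2K)$ with $C'=C'(q,\gamma,m)\ge1$. Either
$K\ge L^{3/2}$, or else $\log(2K)\le3\log L$. In both cases
\[
K\ge\Big(\frac{L}{3C'\log L}\Big)^{3/2}.
\]
The claim follows, because $\|\nu\|_qe^{-sK}\le K^{2q}e^{-sK}\le Ce^{-sK/2}$.
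\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.~I. Arnold,
\emph{Proof of a theorem of A.~N. Kolmogorov on the invariance of quasi-periodic motions
under small perturbations of the Hamiltonian},
Russian Math. Surveys \textbf{18} (1963), no.~5, 9--36.

\bibitem{BL} D. Bambusi, B. Langella,
\emph{A simple proof for a $C^\infty$ Nekhoroshev theorem}, arXiv:2002.06985.

\bibitem{BMP} L. Baroni, J.~E. Massetti, M. Procesi,
\emph{Foliations by Lagrangian tori and Liouville--Arnold integrability in infinite
dimension}, arXiv:2611.36121.

\bibitem{BFG} G. Benettin, J. Fr\"ohlich, A. Giorgilli,
\emph{A Nekhoroshev-type theorem for Hamiltonian systems with infinitely many degrees of
freedom}, Comm. Math. Phys. \textbf{119} (1988), 95--108.

\bibitem{BB} M. Berti, Ph. Bolle,
\emph{A Nash--Moser approach to KAM theory}, in: Hamiltonian partial differential equations
and applications, Fields Inst. Commun. \textbf{75} (2015), 255--284.

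\bibitem{B} J. Bourgain,
\emph{On invariant tori of full dimension for 1D periodic NLS},
J. Funct. Anal. \textbf{229} (2005), 62--94.

\bibitem{CLSY} H. Cong, J. Liu, Y. Shi, X. Yuan,
\emph{The stability of full dimensional KAM tori for nonlinear Schr\"odinger equation},
J. Differential Equations \textbf{264} (2018), 4504--4563.

\bibitem{CGP} L. Corsi, G. Gentile, M. Procesi,
\emph{Maximal tori in infinite-dimensional Hamiltonian systems: a Renormalization Group
approach}, Regul. Chaotic Dyn. \textbf{29} (2024), 677--715; arXiv:2404.09025.

\bibitem{CMP} L. Corsi, R. Montalto, M. Procesi,
\emph{Almost-periodic response solutions for a forced quasi-linear Airy equation},
J. Dynam. Differential Equations \textbf{33} (2021), 1231--1267.

\bibitem{CP} L. Corsi, M. Procesi,
\emph{Long time stability for Lagrangian tori in infinite dimensional lattice systems},
arXiv:2607.17254.

\bibitem{DFP} D. Dolgopyat, B. Fayad, J. Paradela,
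\emph{Kolmogorov invariant torus theorem for weakly interacting particles I: Full
dimensional tori}, arXiv:2605.15928.

\bibitem{FSW} J. Fr\"ohlich, T. Spencer, C.~E. Wayne,
\emph{Localization in disordered, nonlinear dynamical systems},
J. Stat. Phys. \textbf{42} (1986), 247--274.

\bibitem{H} M.~R. Herman,
\emph{In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des
diff\'eomorphismes symplectiques}, Publ. Math. IH\'ES \textbf{70} (1989), 47--101.

\bibitem{MP} R. Montalto, M. Procesi,
\emph{Linear Schr\"odinger equation with an almost periodic potential},
SIAM J. Math. Anal. \textbf{53} (2021), 386--434.

\bibitem{MG} A. Morbidelli, A. Giorgilli,
\emph{Superexponential stability of KAM tori},
J. Stat. Phys. \textbf{78} (1995), 1607--1617.

\bibitem{PW} A.~D. Perry, S. Wiggins,
\emph{KAM tori are very sticky: rigorous lower bounds on the time to move away from an
invariant Lagrangian torus with linear flow}, Physica D \textbf{71} (1994), 102--121.

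\bibitem{Po90} J. P\"oschel,
\emph{Small divisors with spatial structure in infinite dimensional Hamiltonian systems},
Comm. Math. Phys. \textbf{127} (1990), 351--393.

\bibitem{Po93} J. P\"oschel,
\emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems},
Math. Z. \textbf{213} (1993), 187--216.

\end{thebibliography}

\end{document}
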